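\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wt}[1]{\widetilde{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Random Edge with Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Eisenbrand and Vempala proved that a variant of the random-edge rule solves
linear programs in $n$ variables with the $\delta$-distance property in an
expected number of pivots that is polynomial in $n$ and $1/\delta$ and does
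not depend on the number of constraints. We give a short, elementary proof of
their theorem.

Our rule draws an edge with probability proportional to its absolute reduced
cost and updates a counter. It pivots when a counter would become negative.
Read backwards, a run of this rule is a run of the same rule for the opposite
objective. This identity and Azuma's inequality take the place of the mixing
and isoperimetric theorems in the original proof. In addition, every pivot
improves the objective.
\end{abstract}

\section{Introduction}

We consider the linear program
\begin{equation}\label{eq:lp}
  \max\{c^Tx \colon x\in\R^n,\ Ax\leq b\},
\end{equation}
where $A\in\R^{m\times n}$ has rank $n$ and rows $a_1,\dots,a_m$ of Euclidean
length one. The matrix has the \emph{$\delta$-distance property}, for
$0<\delta\leq1$, if the following holds.
\begin{quote}
  Whenever a row lies outside the linear span of a set of rows, its distance
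  to that span is at least $\delta$.
\end{quote}
An integer matrix whose sub-determinants are at most $\Delta$ in absolute value
has this property with $\delta=1/(n\Delta^2)$ once its rows are
normalized~\cite{BR}. We give a new proof of the main theorem of Eisenbrand and
Vempala~\cite{EV}.

\begin{theorem}\label{thm:main}
  If $A$ has the $\delta$-distance property, then a random edge pivot rule
  solves~\eqref{eq:lp} with an expected number of $\poly(n,1/\delta)$ pivots,
  and in expected time polynomial in $n$, $m$ and $1/\delta$.
\end{theorem}

The conventions are those of~\cite{EV}. The value $\delta$ is known, time is
measured in arithmetic operations, and pivots are counted from a given feasible
basis. Finding such a basis takes $m$ further runs of the algorithm. In each
step the rule draws a random edge at the current vertex and then decides,
using a small amount of memory, whether to follow it.

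The proof has two parts. A point close to a large multiple of $c$ reveals a row
of the optimal basis (Section~\ref{sec:identify}), and our random walk reaches
such a point (Sections~\ref{sec:walk} and~\ref{sec:analysis}). The second part
is where the earlier proofs do most of their work. Here it consists of one
identity, Lemma~\ref{lem:reverse}, and one application of it,
Lemma~\ref{lem:line}. Beyond basic linear programming, we use only Azuma's
inequality.

\subsection*{Related work}

The textbook random-edge rule, which picks an improving edge uniformly, is
superpolynomial on general linear programs~\cite{FHZ}. Dyer and
Frieze~\cite{DF} treated totally unimodular matrices with a random walk on a
subdivision of the normal cones. Bonifas et al.~\cite{BDEHN} bounded the
diameter of polyhedra in terms of sub-determinants, and Brunsch and
R\"oglin~\cite{BR} introduced the $\delta$-distance property.

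Eisenbrand and Vempala~\cite{EV} cut the normal cones into parallelepipeds and
run a Metropolis chain on them. Their analysis combines the conductance theorem
of Lov\'asz and Simonovits~\cite{LS}, an isoperimetric inequality of Bobkov and
Houdr\'e~\cite{BH}, and estimates that compare the chain with a continuous
density. We keep their parallelepipeds and their plan of fixing one row at a
time. The walk and its analysis are different.

The simplest earlier route to a $\poly(n,1/\delta)$ bound that we know is due
to Dadush and H\"ahnle~\cite{DH}. It uses the shadow-vertex rule in place of
random edge; see also~\cite{BGR}. They follow three segments perturbed by an
exponentially distributed vector. The pivots are counted with two intersection
bounds, one for shifting and one for scaling, which come from estimates on
surface measures of the normal fan. Then they too fix a row and recurse. Our
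proof needs no such bounds, no continuous distribution and no argument that a
path is in general position. Their count of $O(\frac{n^3}{\delta}\ln\frac
n\delta)$ pivots is better than ours, which is
$O(\frac{n^5}{\delta^2}\ln^3\frac{2n}{\delta})$ by Remark~\ref{rem:sharp}.

The probabilistic idea has a history outside optimization. Our walk is a Markov
chain of the kind that Delarue and Lagouti\`ere~\cite{DL} attach to the upwind
scheme for transport equations. They also reverse time and compare with the
chain for the opposite velocity. Splitting a displacement into a forward and a
backward martingale goes back to Lyons and Zheng~\cite{LZ}, and
Lemma~\ref{lem:line} is an estimate of Carne--Varopoulos type; see
Mathieu~\cite{M} for non-reversible chains. We use no result from these papers,
and we know of no earlier use of this chain as a pivot rule.

\subsection*{Assumptions}

Let $K=\{x\colon Ax\leq b\}$. We assume that $\|c\|=1$, that $K$ is bounded,
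and that no point of $K$ is tight for more than $n$ constraints. The appendix
recalls the standard reductions to this case. From now on, a \emph{basis} is
the set $B$ of the $n$ rows that are tight at a vertex. All we need about $A$
is that
\begin{equation}\label{eq:local}
  \|a_i\|\leq1
  \quad\text{and}\quad
  d\bigl(a_i,\langle a_l\colon l\in B-i\rangle\bigr)\geq\delta
  \qquad\text{for every basis $B$ and every $i\in B$,}
\end{equation}
where $\langle\cdot\rangle$ denotes linear span. This has two consequences:
\begin{equation}\label{eq:facts}
  |\det A_B|\geq\delta^n,
  \qquad\text{and}\qquad
  |y_i|\leq\|y\|/\delta\ \text{ whenever }\ y=\sum_{l\in B}y_la_l .
\end{equation}
The first follows by Gram--Schmidt. For the second, note that the component of
$y$ orthogonal to the rows in $B-i$ has length at least $\delta|y_i|$.

\section{Finding one row of the optimal basis}\label{sec:identify}

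The \emph{normal cone} $C_B$ of a basis $B$ is generated by the rows $a_i$,
$i\in B$. It consists of the objectives for which $B$ is optimal. These cones
cover $\R^n$ and have disjoint interiors.

For $y\in\R^n$, let $\lambda(y)\in\R^m_{\geq0}$ be an optimal dual solution of
$\max\{y^Tx\colon x\in K\}$. If $y\in C_B$, then $\lambda(y)$ vanishes outside
$B$ by complementary slackness. So $\lambda(y)$ is unique, and its entries on
$B$ are the coordinates of $y$ in that basis. In particular, $\|c\|=1$ gives
$\|\lambda(c)\|_\infty\geq1/n$.

A row $j$ with $\lambda_j(c)>0$ is tight at every optimal solution
of~\eqref{eq:lp}. The next lemma tells us how to find one. It is a proximity
statement in the spirit of Cook et al.~\cite{CGST}, and the device of cutting a
segment into pieces is taken from~\cite{DH}.

\begin{lemma}\label{lem:prox}
  For all $y,y'\in\R^n$ one has
  $\|\lambda(y)-\lambda(y')\|_\infty\leq\|y-y'\|/\delta$. Consequently, if
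  \[
    \|y-\tau c\|\leq D
    \qquad\text{and}\qquad
    \tau\|\lambda(c)\|_\infty>2D/\delta,
  \]
  then every index $j$ that maximizes $\lambda_j(y)$ satisfies
  $\lambda_j(c)>0$.
\end{lemma}

\begin{proof}
  Cut the segment from $y$ to $y'$ into finitely many pieces, each inside one
  normal cone. The inequality holds on each piece by~\eqref{eq:facts}, and we
  add up. In the second claim, $\lambda(y)$ and $\tau\lambda(c)$ therefore
  differ by at most $D/\delta$ in each entry. Hence $\lambda_j(y)>D/\delta$,
  and so $\tau\lambda_j(c)>0$.
\end{proof}

Once a row $j$ of the current basis is known to be tight at the optimum, we can
stay on its facet.

\begin{lemma}\label{lem:facet}
  A facet $K\cap\{x\colon a_j^Tx=b_j\}$, viewed as a polytope in $\R^{n-1}$, is
  non-degenerate and satisfies~\eqref{eq:local}.
\end{lemma}

\begin{proof}
  Its rows are the orthogonal projections of the $a_i$, $i\neq j$, onto
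  $a_j^\perp$, and its bases are the sets $B-j$ with $j\in B$. Each of its
  points loses the tight constraint $j$. Projection increases no length, and it
  preserves distances to subspaces that contain $a_j$.
\end{proof}

\section{A random walk with counters}\label{sec:walk}

For a basis $B$, write
\[
  c=\sum_{i\in B}\mu_ia_i
  \qquad\text{and}\qquad
  s=\sum_{i\in B}|\mu_i| .
\]
Then $1\leq s\leq n/\delta$, by $\|c\|=1$ and~\eqref{eq:facts}. Each $i\in B$
names an edge at the current vertex, the one along which row $i$ becomes slack.
This edge is improving exactly if $\mu_i<0$.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\begin{algorithm}[Random edge with counters]\label{alg}\mbox{}

\smallskip
\textbf{Input:} A basis $B$ and a number $T$ of steps.

\textbf{Output:} A new basis and one of its rows.
\begin{enumerate}
\item Give every $i\in B$ a counter $k_i=0$.
\item Repeat $T$ times: draw $i\in B$ with probability $|\mu_i|/s$.
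  \begin{itemize}
  \item If $\mu_i>0$, increase $k_i$ by one.
  \item If $\mu_i<0$ and $k_i>0$, decrease $k_i$ by one.
  \item If $\mu_i<0$ and $k_i=0$, pivot along the edge $i$. The entering row
    gets counter $0$, and the other counters are kept.
  \end{itemize}
\item Return $B$ and a row $j\in B$ with the largest counter.
\end{enumerate}
\end{algorithm}
\end{minipage}}
\end{center}

The draw can be made by proposing uniformly random edges and accepting $i$ with
probability $|\mu_i|/\max_l|\mu_l|$. So the rule has the same form as the one
in~\cite{EV}, a uniform choice followed by a filter.

To see the geometry, identify the state $(B,k)$ with the parallelepiped
\[
  P=\Bigl\{\sum_{i\in B}y_ia_i\colon k_i\leq y_i\leq k_i+1\Bigr\},
  \qquad\text{with center}\quad
  z_P=\sum_{i\in B}\bigl(k_i+\tfrac12\bigr)a_i .
\]
We call it a \emph{cell} and write $s(P)$ for the value of $s$ at its basis.
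The cells tile $\R^n$, and $\vol(P)=|\det A_B|\geq\delta^n$. Each facet of $P$
is also a facet of exactly one other cell, a \emph{neighbor} of $P$. Inside
$C_B$ this is clear. For the facet $y_i=0$, the neighbor is the state produced
by pivoting along the edge $i$.

The facets of $P$ have the centers $z_P+u/2$ with $u=\pm a_i$, $i\in B$. In all
three cases of Algorithm~\ref{alg}, the walk crosses the facet given by
$u=\operatorname{sign}(\mu_i)\,a_i$. The mean of this vector is
\begin{equation}\label{eq:drift}
  \mathbb{E}[u\mid P]=\sum_{i\in B}\frac{\mu_i}{s(P)}\,a_i=\frac{c}{s(P)} .
\end{equation}
So the first half of a step, from the center of the cell to the center of the
facet, drifts in the direction $c$. The second half depends on the entering
row, over which we have no control. We handle it by reading the step backwards,
which turns it into a first half.

\section{Analysis of the counter walk}\label{sec:analysis}

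\subsection*{Reversing the walk}

Let $p(P,P')$ be the transition probabilities of the walk, and let
$\wt p(P,P')$ be those of the same walk for the objective $-c$. The function
$s$ is the same for both. Put $w(P)=s(P)\vol(P)$.

\begin{lemma}\label{lem:reverse}
  Neighboring cells satisfy $w(P)\,p(P,P')=w(P')\,\wt p(P',P)$.
\end{lemma}

\begin{proof}
  Let $F$ be the common facet, with center $z_P+u/2$, where $u=\sigma a_i$ and
  $\sigma=\pm1$. Then $p(P,P')=\max\{0,\sigma\mu_i\}/s(P)$. Let $\nu$ be the
  unit normal of $F$ that points out of $P$. It is orthogonal to the other rows
  of the basis, so $\nu^Tc=\sigma\mu_i\,\nu^Tu$. Since
  $\vol(P)=\Area(F)\,\nu^Tu$, we get
  \[
    w(P)\,p(P,P')=\Area(F)\max\{0,\nu^Tc\} .
  \]
  Exchanging $P$ with $P'$ and $c$ with $-c$ changes the sign of both $\nu$ and
  $c$, and leaves the right-hand side unchanged.
\end{proof}

\subsection*{The walk follows the objective}

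Let $P_0,\dots,P_T$ be the cells visited by Algorithm~\ref{alg}. Write
$z_t=z_{P_t}$ and $s_t=s(P_t)$, and put
\[
  \tau_t=\frac12\sum_{l=0}^{t-1}\Bigl(\frac1{s_l}+\frac1{s_{l+1}}\Bigr)
  \geq\frac{t\delta}{n},
  \qquad
  D=7n\sqrt{T\ln T}.
\]
We use Azuma's inequality~\cite{A} in the following form. A sum of at most $T$
real martingale differences, each of absolute value at most $2$, has absolute
value at least $\rho$ with probability at most $2\exp(-\rho^2/(8T))$.

\begin{lemma}\label{lem:line}
  Let $T\geq4n^2/\delta$ and $1\leq t\leq T$. Then $\|z_t-\tau_tc\|\leq D$ with
  probability at least $1-T^{-2n}$.
\end{lemma}

\begin{proof}
  Let $\gamma=(P_0,\dots,P_t)$. Write the center of the common facet of $P_l$
  and $P_{l+1}$ in two ways, as $z_l+u_l/2=z_{l+1}+\wt u_l/2$, and define
  \[
    X=\sum_{l=0}^{t-1}\Bigl(u_l-\frac{c}{s_l}\Bigr),
    \qquad
    \wt X=\sum_{l=0}^{t-1}\Bigl(\wt u_l+\frac{c}{s_{l+1}}\Bigr).
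  \]
  Then $z_t-\tau_tc=z_0+(X-\wt X)/2$ and $\|z_0\|\leq n/2$. It therefore
  suffices to show that $X$ and $\wt X$ are likely to be shorter than
  $r=6.5\,n\sqrt{T\ln T}$.

  By~\eqref{eq:drift}, $X$ is a sum of martingale differences of length at most
  $2$. Azuma's inequality, applied to each coordinate with $\rho=r/\sqrt n$,
  gives
  \[
    \Pr[\,\|X\|\geq r\,]\leq\varepsilon:=2n\,T^{-5n}.
  \]

  The vector $\wt X$ is the same sum, formed for the objective $-c$ along the
  reversed path $\wt\gamma=(P_t,\dots,P_0)$. So for the $(-c)$-walk started at
  any fixed cell $P$, the reversed paths with $\|\wt X\|\geq r$ have total
  probability at most $\varepsilon$. Multiplying Lemma~\ref{lem:reverse} along
  $\gamma$ shows that the probability of $\gamma$ is $w(P_t)/w(P_0)$ times the
  probability of $\wt\gamma$ under the $(-c)$-walk started at $P_t$. Grouping
  the paths by their last cell, we obtain
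  \[
    \Pr[\,\|\wt X\|\geq r\,]\leq\varepsilon W,
    \qquad\text{where}\quad
    W=\sum_{P}\frac{w(P)}{w(P_0)}
  \]
  and $P$ ranges over the cells reachable in at most $T$ steps. The counters of
  such a cell sum to at most $T$, so the cell lies in the cube $[-T-n,T+n]^n$.
  Cells have disjoint interiors, $s(P)\leq n/\delta$ and $w(P_0)\geq\delta^n$.
  Hence
  \[
    1\leq W\leq\frac n\delta\Bigl(\frac{2(T+n)}{\delta}\Bigr)^n
    \leq\frac n\delta\,T^{2n}.
  \]
  The two failure probabilities add up to at most
  $2\varepsilon W\leq(4n^2/\delta)\,T^{-3n}\leq T^{-2n}$.
\end{proof}

The volume of the cube is what makes the bound independent of $m$.

\subsection*{The probability of returning a wrong row}

\begin{theorem}\label{thm:row}
  Let $T\geq3$ satisfy $T\geq200\,n^6\delta^{-4}\ln T$. With probability at
  least $1-T^{-2n}$, the row $j$ returned by Algorithm~\ref{alg} has
  $\lambda_j(c)>0$.
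\end{theorem}

\begin{proof}
  With this probability, $\|z_T-\tau_Tc\|\leq D$ by Lemma~\ref{lem:line}. The
  choice of $T$ gives
  \[
    \tau_T\|\lambda(c)\|_\infty\geq\frac{T\delta}{n^2}
    >\frac{14n\sqrt{T\ln T}}{\delta}=\frac{2D}{\delta}.
  \]
  The nonzero entries of $\lambda(z_T)$ are the numbers $k_i+\frac12$, so $j$
  maximizes $\lambda_j(z_T)$. Now apply Lemma~\ref{lem:prox}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Choose $T=O(n^6\delta^{-4}\ln(2n/\delta))$ as in Theorem~\ref{thm:row}. Run
  Algorithm~\ref{alg}, restrict to the facet of the returned row, and repeat
  from the current vertex until the objective is constant on the current face.
  Call this a \emph{pass}. It makes at most $n$ calls.

  By Lemma~\ref{lem:facet}, Theorem~\ref{thm:row} applies to every call, since
  rescaling the projected objective to length one does not affect the rule. So
  with probability at least $1-n/T^2\geq1/2$, every face of the pass contains
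  the optimal solutions, and then the final vertex is optimal. We test this by
  checking $\mu\geq0$. If the test fails, we start a new pass on $K$ from the
  current vertex.

  The expected number of passes is at most two, so the expected number of steps
  is at most $2nT$. Each step solves one linear system and makes at most one
  pivot, which takes time polynomial in $n$ and $m$.
\end{proof}

\subsection*{Remarks}

\begin{remark}\label{rem:sharp}
  Theorem~\ref{thm:main} does not need a good exponent, but the same lemmas
  give one. \emph{If $T\geq3$ and $T\geq10^5n^4\delta^{-2}\ln^3T$, then
  Algorithm~\ref{alg} returns a row with $\lambda_j(c)>0$ with probability at
  least $1-T^{-n}$.} This is below the order of $n^{5.5}/\delta^3$ steps stated
  in~\cite{EV} for finding one row, and it gives
  $O(n^5\delta^{-2}\ln^3(2n/\delta))$ expected pivots in total.

  To prove it, put $R=D/\delta$ and $q=8nR$, so that $1\leq q\leq T/(5\ln T)$.
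  With the stated probability, the conclusion of Lemma~\ref{lem:line} holds for
  all $1\leq t\leq T$. By Lemma~\ref{lem:prox}, we only have to rule out
  $\tau_T\|\lambda(c)\|_\infty\leq2R$. In that case
  $\|\lambda(z_t)\|_\infty\leq3R$ for all these $t$, by the same lemma.
  Applying~\eqref{eq:facts} to $z_t-\tau_tc$ in the basis of $P_t$ gives
  $\tau_t|\mu_i|\leq4R$, and hence $\tau_ts_t\leq q/2$. Therefore
  $\tau_{t+1}\geq\tau_t+1/(2s_t)\geq(1+1/q)\,\tau_t$, and
  \[
    \tau_T/\tau_1\geq2^{(T-1)/q}\geq2^{4\ln T}>T^2 .
  \]
  This contradicts $\tau_1\geq\delta/n\geq1/T$ and $\tau_T\leq q/2\leq T$.
\end{remark}

\begin{remark}
  The algorithm follows only improving edges, also when it starts a new pass.
  The walk of~\cite{EV} can move in both directions. For a non-degenerate
  polytope with a given vertex, the proof uses only~\eqref{eq:local}, a
  condition on feasible bases. That this local condition suffices for a
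  polynomial number of pivots was first shown in~\cite{DH}.
\end{remark}

\section{Appendix}

The reductions below are standard; compare~\cite{EV,DH}. They add only rows of
the form $\pm a_i$, so they preserve the $\delta$-distance property.

\subsection*{Degeneracy and unboundedness}

Number the rows so that the initial basis comes last, and replace $b_i$ by
$b_i+\eta^i$ for a sufficiently small $\eta>0$. The program becomes
non-degenerate, the initial basis stays feasible, and an optimal basis of the
perturbed program is optimal for the original one. The lexicographic ratio test
carries this out symbolically in polynomial time per pivot~\cite{S}.

By~\eqref{eq:facts}, the columns of each $A_B^{-1}$ have length at most
$1/\delta$. So the vertices of $K$ have length at most $n\|b\|_\infty/\delta$.
Choose a set $I$ of $n$ linearly independent rows and let
\[
  Z=\{x\colon |a_i^Tx|\leq1+n\|b\|_\infty/\delta \text{ for all } i\in I\}.
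\]
All vertices and bounded edges of $K$ lie in the interior of $Z$. Run the
algorithm on the polytope $K\cap Z$, starting from a vertex of $K$. If no
constraint of $Z$ ever enters the basis, then all pivots are pivots of $K$ and
the final basis is optimal for~\eqref{eq:lp}. If one does enter, then the edge
being followed is an improving ray of $K$, and we stop and report
that~\eqref{eq:lp} is unbounded.

\subsection*{Phase 1}

Put $K_0=Z$ and $K_i=K_{i-1}\cap\{x\colon a_i^Tx\leq b_i\}$, and start at any
vertex of $Z$. For $i=1,\dots,m$, use the algorithm to minimize $a_i^Tx$ over
$K_{i-1}$. If the minimum exceeds $b_i$, then $K\cap Z$ is empty. In that case
$K$ is empty too, since otherwise it would have a vertex, which would lie in
$Z$. If the minimum is at most $b_i$, the final basis is feasible for $K_i$ and
starts the next round. After $m$ rounds we have a point of $K$, and at most $n$
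ratio tests move it to a vertex of $K$. The expected time is polynomial in $n$,
$m$ and $1/\delta$.

\end{document}
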